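# WHEN MISSING DATA CAN BE TURNED INTO A COMPLETE RANDOM SAMPLE

Claude

*Autonomous unpublished manuscript*

We determine when values missing at random can be dealt with once, by someone who does not know how the data will be analyzed. Let the always observed variable be $d$-dimensional, and let the propensity score and the conditional distribution of the missing variable have Hölder smoothness $\alpha$ and $\beta$ in it. We show that $n$ incomplete observations can be converted into order $n$ complete records, asymptotically indistinguishable in total variation from a random sample, if and only if $\max\{\alpha,\min(\beta,2)\}>d/2$. The supremum of the attainable proportions is the lower bound on the propensity score. Every complete-data procedure is then valid as it stands. In particular, empirical likelihood obeys Wilks' theorem, and pooling repeated conversions attains the semiparametric efficiency bound. Below the threshold, we find the minimax exponent for any data set prepared without knowledge of the analysis. We also show that filling in the missing entries cannot give root-$n$ accuracy for all analyses when $d\ge5$, however large $\alpha$ and $\beta$ are.

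*AMS subject classifications.* Primary 62G05, 62B15; secondary 62D10, 62G20.

*Key words and phrases.* Deficiency, empirical likelihood, estimating equations, minimax rate, missing values, nonparametric imputation.

## 1. Introduction

A data set with missing values is often completed by one party and analyzed by many. The appeal of imputation, as put forward by Rubin [20], is that these tasks can be kept apart. The imputer need not know the analyses, and the analysts run their complete-data programs. This can fail when the imputer's model and the analyst's procedure are uncongenial [13, 19, 23].

Wang and Chen [22] pursued the separation without a parametric model. They drew the missing $Y$ from a kernel estimate of its distribution given an always observed $d$-dimensional $X$, and showed that the maximum empirical likelihood estimator is then efficient for just-identified estimating equations. Two difficulties remained. The Wilks theorem of Qin and Lawless [15] is lost, so the analyst must recalibrate the likelihood ratio. For $d\ge4$ the kernel must be of higher order, so some of the imputation probabilities are negative.

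Later theory has made progress by adapting to the analysis. Bravo, Escanciano and Van Keilegom [4] restore Wilks' theorem by modifying the estimating function. For a given mean, with a propensity score of smoothness $\alpha$ and a regression function of smoothness $\beta$, root-$n$ estimation requires $\alpha+\beta\ge d/2$ [18], and strict inequality permits efficient estimation [12]. These results do not say whether one completed data set can serve every analyst.

This paper answers that question. The answer is governed by the exponent
$$
s=\frac{\max\{\alpha,\min(\beta,2)\}}{d}. \tag{1}
$$
If $s>1/2$, the imputer can produce order $n$ complete records whose joint distribution approaches that of a random sample in total variation. Every complete-data method then applies unchanged, whether regular or not, and no congeniality condition is needed. Pooling repeated releases gives efficient estimates. If $s\le1/2$, no such conversion exists. If $s<1/2$, no released data set of any kind estimates all bounded means at the root-$n$ rate. The conventional form of imputation, which keeps every record and fills in its blanks, has worst-case bias at least of order $n^{-2/d}$, even with data missing completely at random.

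The closest earlier idea is inverse sampling [7, 16], which extracts simple random samples from a survey of known design. Our pooling formula comes from that literature and from within-cluster resampling [8]. Thams et al. [21] resample so that arbitrary tests remain valid under a distributional shift; with estimated weights their resample has size $o(n^{1/2})$. Related simulation problems are studied in [2, 5], and accuracy for all bounded linear functionals is the plug-in property of Bickel and Ritov [3]. The difficulty here is that the propensity score is unknown. Rejection sampling with a rate-optimal estimate of it guarantees only $o(n^{2\alpha/(2\alpha+d)})$ records.

Several tools are borrowed. Removing bias with products of independent estimates is familiar from [10, 12, 14], and simulating a coin without estimating its probability is the idea of the Bernoulli factory [9]. The saturation of positive approximation at order two goes back to Korovkin [11] and appears for matching in [1]. Our lower bounds build on the random perturbations of [17, 18].

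Section 2 formulates the problem and gives the imputation schemes. Section 3 describes the analysis of the released data. The theorems are in Section 4, and Section 5 discusses their scope. Conditions and proofs are collected in the Appendix.

## 2. Nonparametric imputation

Let $Z_i=(X_i,Y_i)$, $i=1,\ldots,n$, be independent with distribution $P$, where $Y_i\in\mathbb R^{d_y}$. To avoid boundary effects, $X_i$ takes values in the torus $[0,1)^d$, with distance measured in the maximum norm. We observe the rows $(X_i,\delta_i,\delta_iY_i)$ and assume missingness at random:
$$
\Pr(\delta=1\mid X,Y)=p(X)\ge p_0 .
$$
The model $\mathcal P=\mathcal P(\alpha,\beta)$ consists of the pairs $(P,p)$ satisfying conditions C1–C3 of the Appendix. Briefly, $X$ has a density bounded above and below, $p$ is $\alpha$-Hölder, and the conditional density $q(y|x)$ is $\beta$-Hölder in $x$. As in [22], no smoothness in $y$ is assumed. We write $Pg=\int g\,dP$.

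A *release* is a probability measure $\hat P$ computed from the observed rows and auxiliary random numbers. This covers single, multiple and fractional imputation, nonnegative weighting and synthetic data. An *in-place imputation* is a release of the form
$$
\hat Pg=\frac1n\sum_{i=1}^n\Big\{\delta_ig(Z_i)+(1-\delta_i)\int g(X_i,y)\,\hat F_i(dy)\Big\}, \tag{2}
$$
where the $\hat F_i$ are arbitrary data-dependent probability distributions.

We judge releases by a weak and a strong criterion. The weak one is the accuracy of a bounded mean unknown to the imputer:
$$
\mathcal M_n=\inf_{\hat P}\ \sup_{\mathcal P}\ \sup_{|g|\le1}E|\hat Pg-Pg| .
$$
The strong one is Le Cam's deficiency relative to $N$ complete observations:
$$
\Delta(n,N)=\inf\ \sup_{\mathcal P}\ \mathrm{TV}\{\mathcal L(\tilde Z_1,\ldots,\tilde Z_N),P^N\},
$$
where the infimum is over all ways of generating $\tilde Z_1,\ldots,\tilde Z_N$ from the observed rows.

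**2.1. Recipients and donors.** Put $w=\lceil\log n\rceil$ and $\eta=w^{-2}$. Set aside two groups of $\lfloor n/w\rfloor$ rows, the *pilot* and the *reserve*, and call the others the main rows. Divide the torus into coarse cubes $S$ of side $H$, where $1/H=\lceil w^{-3}(n/w^2)^{1/d}\rceil$. Divide these into fine cubes $Q$ of side $h=H/w^3$, so that $nh^d\asymp w^2$. The centers are denoted by $x_S$ and $x_Q$.

Draw $N$ *recipients* at random without replacement from the main rows. Independently, list the complete main rows of each fine cube in random order; these are its *donors*. A row may play both roles. The recipients are served one at a time from the lists of their own fine cubes, and no donor is examined twice.

We use Scheme A below if $\alpha\ge\min(\beta,2)$, and Scheme B otherwise. If a list runs out, or $n$ is too small for a step to be defined, the output is arbitrary.

**2.2. Scheme A: release the donor's record.** Let $\tilde p$ be the pilot response frequency in cubes of side of order $n^{-1/(2d)}$, truncated to $[p_0,1]$.

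Fix a unisolvent set of nodes in $(0,1)^d$ for polynomials of degree at most $\lceil\alpha\rceil-1$. Surround the nodes by disjoint closed boxes, small enough that any choice of one point per box is still unisolvent. By compactness, the corresponding Lagrange polynomials and their gradients are uniformly bounded on the unit cube. Rescale these boxes to each coarse cube. A *probe* of $S$ uses up the next reserve row in each of its boxes and returns the polynomial interpolating their indicators $\delta$.

For a recipient in $Q\subset S$, examine the next donor $(x,y)$. With probability $1-\eta$, accept it. Otherwise *inspect* it: take new probes $\hat p_0,\ldots,\hat p_M$ of $S$, where $M=\lceil5\alpha\rceil$, and compute
$$
\hat a=\frac1{\tilde p(x)}\sum_{l=0}^M\prod_{j=1}^l\Big\{1-\frac{\hat p_j(x)}{\tilde p(x)}\Big\},\qquad \zeta=\{\hat p_0(x_Q)-\hat p_0(x)\}\,\hat a . \tag{3}
$$
Reject the inspected donor with probability $1/2-(1-\eta/2)\zeta/\eta$. Continue until a donor is accepted, and release its whole record.

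The recipients reproduce the correct frequencies of the fine cubes, and the inspections remove the selection bias within them. Each inspection uses new rows, so its noise is not shared between records and only its bias matters. Since $\zeta=O(h/H)$, it suffices to inspect a vanishing fraction of the donors.

**2.3. Scheme B: keep the recipient's covariate.** For a recipient with covariate $x\in Q\subset S$, take the next donor $(x',y')$. With probability $1-\eta$, release $(x,y')$.

Otherwise, for each $e\in\{-1,1\}^d$, let $(x_e,y_e)$ be the next unused complete reserve row in the coarse cube centered at $x_S+2He$. The convex hull of the $x_e$ contains the cube of side $3H$ centered at $x_S$. As $h/\eta\le H$, there are probabilities $a_e$, depending only on the covariates, such that in local coordinates
$$
(1-\eta)x'+\eta\sum_ea_ex_e=x . \tag{4}
$$
Choose $e$ with probability $a_e$, release $(x,y_e)$, and mark that reserve row as used.

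## 3. Empirical likelihood

Suppose that an analyst defines $\theta_0$ by $E\{g(Z,\theta_0)\}=0$. The analyst treats the released records as a random sample and computes
$$
L_N(\theta)=\sup\Big\{\prod_{i=1}^Nv_i\ \Big|\ v_i\ge0,\ \sum_iv_i=1,\ \sum_iv_ig(\tilde Z_i,\theta)=0\Big\},
$$
its maximizer $\hat\theta$, and the ratio $\mathcal R_N(\theta)=2\log\{L_N(\hat\theta)/L_N(\theta)\}$.

The imputer may also run the scheme $\kappa\ge2$ times on the same data, with the same pilot and reserve and new random numbers. Let $\hat\theta_\nu$ and $\hat\Sigma_\nu$ be the complete-data estimate and its estimated covariance from the $\nu$th run. They are pooled as
$$
\bar\theta=\frac1\kappa\sum_{\nu=1}^\kappa\hat\theta_\nu,\qquad T=\frac1\kappa\sum_{\nu=1}^\kappa\big\{\hat\Sigma_\nu-(\hat\theta_\nu-\bar\theta)(\hat\theta_\nu-\bar\theta)^\tau\big\}, \tag{5}
$$
where $\tau$ denotes transposition. In contrast to Rubin's rule, the variation between runs is subtracted.

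## 4. Main results

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, $N$ or $(P,p)$, and inequalities are asserted for all large $n$. The exponent $s$ is defined in (1).

**THEOREM 1.** *Fix $\lambda<p_0$. For $1\le N\le\lambda n$, the records generated in Section 2 satisfy*
$$
\sup_{\mathcal P}\mathrm{TV}\{\mathcal L(\tilde Z_1,\ldots,\tilde Z_N),P^N\}\le CN^{1/2}n^{-s}(\log n)^C . \tag{6}
$$
*For Scheme A, the bound with exponent $\alpha/d$ needs only C1 and C2. For Scheme B, the bound with exponent $\min(\beta,2)/d$ needs only C1 and C3.*

The level of any test and the coverage of any confidence region differ from their complete-data values by at most (6). In particular, if $s>1/2$ and $N\to\infty$, then
$$
\mathcal R_N(\theta_0)\xrightarrow{\mathcal L}\chi^2_{\dim\theta}
$$
whenever Wilks' theorem holds with complete data. This includes the overidentified equations of [15].

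The next theorem shows that neither the exponent $s$ nor the proportion $p_0$ can be improved.

**THEOREM 2.** (a) *Every release satisfies*
$$
\sup_{\mathcal P}\sup_{|g|\le1}|E\hat Pg-Pg|\ge cn^{-s}.
$$
(b) *If $\Delta(n,N_n)\to0$, then $N_n=o(n^{2s})$ and $\limsup N_n/n\le p_0$.*

**COROLLARY 1.** *For $0<\lambda<p_0$,*
$$
\Delta(n,\lfloor\lambda n\rfloor)\to0\quad\text{if and only if}\quad\max\{\alpha,\min(\beta,2)\}>d/2 .
$$
*For $\lambda>p_0$ the convergence always fails. Moreover, for all $\alpha,\beta>0$,*
$$
c(n^{-1/2}+n^{-s})\le\mathcal M_n\le C\{n^{-1/2}+n^{-s}(\log n)^C\}.
$$

Thus the weak and strong criteria have the same threshold. Apart from the boundary case, either a release of order $n$ records can serve every analysis, or none gives root-$n$ accuracy even for all bounded means.

A single run has fewer than $n$ records, but pooling recovers the information. Consider any complete-data estimator that satisfies, under random sampling from $P$,
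$$
\hat\theta-\theta_0=\frac1N\sum_{i=1}^N\varphi(Z_i)+o_p(N^{-1/2}),\qquad N\hat\Sigma\xrightarrow{p}\Omega=P(\varphi\varphi^\tau), \tag{7}
$$
where $P\varphi=0$ and $P|\varphi|^2<\infty$. Define
$$
\Gamma=E\{p^{-1}(X)\operatorname{Var}(\varphi|X)\}+\operatorname{Var}\{E(\varphi|X)\}.
$$

**THEOREM 3.** *Fix $(P,p)\in\mathcal P$. Suppose that $s>1/2$, $N/n\to\lambda\in(0,p_0)$ and (7) holds. For each fixed $\kappa$,*
$$
\{\sqrt n(\hat\theta_\nu-\theta_0)\}_{\nu\le\kappa}\xrightarrow{\mathcal L}(G_0+G_\nu)_{\nu\le\kappa},
$$
*where $G_0\sim N(0,\Gamma)$ and $G_1,\ldots,G_\kappa\sim N(0,\Omega/\lambda-\Gamma)$ are independent. Consequently, if $\kappa\to\infty$ slowly enough, then $\sqrt n(\bar\theta-\theta_0)\xrightarrow{\mathcal L}N(0,\Gamma)$ and $nT\xrightarrow{p}\Gamma$.*

For just-identified estimating equations, $\Gamma$ is the semiparametric efficiency bound based on all $n$ incomplete observations [6]. The efficiency obtained in [22] therefore holds here in any dimension, with no negative weights and no smoothness of $\varphi$.

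Our schemes do not retain every row. The following result shows that in-place imputation cannot do the same job.

**THEOREM 4.** *Let $X$ be uniform and $p\equiv p_0$, both known to the imputer. Every in-place imputation has the following properties.*

(a) *There are $P$ satisfying C3 and $|g|\le1$ such that $|E\hat Pg-Pg|\ge cn^{-\min(\beta,2)/d}$.*

(b) *There are $P$ satisfying C3 and $|g|\le1$, with $q(y|\cdot)$ and $g(\cdot,y)$ trigonometric polynomials of degree at most one in each coordinate, such that*
$$
\Pr(|\hat Pg-Pg|\ge cn^{-2/d})\ge c .
$$

For the estimating function $g(Z)-\theta$, the estimator of [22] is $\hat Pg$. Wang and Chen suggest discarding the negative weights of a higher-order kernel. Theorem 4 shows that any way of making the weights nonnegative leaves a worst-case bias at least of order $n^{-1/2}$ when $d=4$, and destroys uniform root-$n$ consistency when $d\ge5$.

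These lower bounds are caused by nonnegativity. They do not apply to an analyst who holds the raw data.

**PROPOSITION 1.** *There is a signed measure $\hat P$, computed without knowledge of $g$, such that*
$$
\sup_{\mathcal P}\sup_{|g|\le1}E|\hat Pg-Pg|\le C\{n^{-1/2}+n^{-(\alpha+\beta)/d}(\log n)^C\}.
$$

For example, let $d=5$, $\alpha=1$ and $\beta=10$. Every bounded mean can be estimated at rate $n^{-1/2}$ from the raw data, whereas the optimal exponent for a release is $2/5$.

## 5. Scope of the results

Scheme A never looks at $Y$, so Theorem 1 covers responses of any dimension and distribution. It also applies to an unconfounded observational study with overlap and $\alpha>d/2$. Run the scheme for the treated in one half of the sample and for the controls in the other. The resulting data are asymptotically indistinguishable from a randomized trial of size proportional to $n$. The same theorem covers varying patterns of missingness in $Y$, provided that the probability of a complete row depends only on $X$.

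In the lower bounds, $Y$ takes polynomially many values in $n$, as does a vector of $O(\log n)$ binary items. We make no claim of a barrier at order two when $Y$ has a fixed finite range or a density smooth in $y$. The logarithmic factors, the case $\lambda=p_0$ and general nonmonotone mechanisms are not settled here. The tuning in Section 2 is chosen for the proofs, and its finite-sample behavior has not been studied.

## APPENDIX

Let $\|\cdot\|_\alpha$ be the Hölder norm on the torus, based on derivatives up to order $\lceil\alpha\rceil-1$ and normalized so that $\|1\|_\alpha=1$. Fix $\alpha,\beta>0$, $p_0\in(0,1)$ and $C_0\ge2$.

C1: $X$ has a density $f$ with $C_0^{-1}\le f\le C_0$, and $p_0\le p\le1$.

C2: $\|p\|_\alpha\le C_0$.

C3: Given $X=x$, $Y$ has a density $q(y|x)$ with respect to some probability measure $\Lambda$, which may be unknown, and
$$
\int\frac{\|q(y|\cdot)\|_\beta^2}{\inf_xq(y|x)}\,\Lambda(dy)\le C_0 .
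$$

For large enough $C_0$, condition C3 covers normal regression with a $\beta$-Hölder mean. By the Cauchy–Schwarz inequality, it implies $\int\|q(y|\cdot)\|_\beta\,\Lambda(dy)\le C_0^{1/2}$.

It is convenient to study an *idealized* scheme, in which each donor list and reserve list is continued indefinitely by independent rows from the same conditional distribution. Call the pilot *good* if $\|\tilde p-p\|_\infty\le Cn^{-c_1}$, where $c_1=\min\{1/5,\min(\alpha,1)/(2d)\}$.

**LEMMA A.1.** *Under C1 and $N\le\lambda n$ with $\lambda<p_0$, the actual and idealized schemes coincide except with probability $O(e^{-cw^2})$. If C2 also holds, the pilot is good except with probability $O(e^{-cw^2})$.*

**PROOF.** Choose $\lambda<\lambda_1<\lambda_2<p_0$. Each fine cube has $nP(Q)\ge cw^2$. By binomial tail bounds, the following hold except with probability $O(e^{-cw^2})$:

- $Q$ has at most $\lambda_1nP(Q)$ recipients and at least $\lambda_2nP(Q)$ donors.
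- Among its first $\lfloor\lambda_2nP(Q)\rfloor$ donors, at most $(\lambda_2-\lambda_1)nP(Q)/2$ are inspected.

Uninspected donors are accepted, so the donor list suffices.

Similarly, each coarse cube calls on the reserve at most $C\eta nH^d$ times, while each reserve list has at least $cnH^d/w$ rows. Since $\eta=o(1/w)$, the reserve suffices. A union bound over $O(n)$ lists proves the first claim.

With the required probability, each pilot cube contains at least $cn^{1/2}/w$ rows. Hoeffding's inequality then bounds the stochastic error of $\tilde p$ by $n^{-1/5}$, and its bias is $O(n^{-\min(\alpha,1)/(2d)})$. □

**LEMMA A.2.** *In the idealized Scheme A, given a good pilot,*
$$
\mathrm{KL}\{\mathcal L(\tilde Z_1,\ldots,\tilde Z_N)\,\|\,P^N\}\le CNH^{2\alpha}.
$$
*In the idealized Scheme B, the same holds with $\min(\beta,2)$ in place of $\alpha$.*

**PROOF.** *Scheme A.* Condition on the pilot, the reserve covariates, the fine cubes and indicators of all main rows, the choice of recipients and the orders of the lists. The donors of $Q$ are then independent, with distribution proportional to $p(x)P(dz|Q)$. The reserve indicators are independent Bernoulli variables. These statements remain true for unused rows given the past of the algorithm.

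Interpolation reproduces the Taylor polynomial of $p$, so each new probe has conditional mean $p+O(H^\alpha)$ on $S$. Also $|\hat p_j|\le C$ and $|\nabla\hat p_j|\le C/H$ there. Hence $|\zeta|\le Ch/H=o(\eta)$, and the rejection probability lies in $[0,1]$.

The probes are conditionally independent and $c_1(M+1)\ge\alpha/d$. Given the past and the donor, we therefore have
$$
E\hat a=\frac{1-\{1-p(x)/\tilde p(x)\}^{M+1}}{p(x)}+O(H^\alpha)=\frac1{p(x)}+O(H^\alpha). \tag{A.1}
$$
The donor is accepted with probability
$$
(1-\eta/2)(1+E\zeta)=(1-\eta/2)\frac{p(x_Q)}{p(x)}\{1+O(H^\alpha)\}.
$$
Thus, for a constant $c_Q$ bounded above and away from zero,
$$
\Pr(\text{next donor is in }dz\text{ and is accepted}\mid\text{past})=c_Q\{1+O(H^\alpha)\}P(dz|Q). \tag{A.2}
$$

Let $Q_i$ be the cube of the $i$th recipient. Summing (A.2) over attempts and normalizing shows that, given everything before this recipient is served, $\tilde Z_i$ has density $1+O(H^\alpha)$ with respect to $P(\cdot|Q_i)$. Its Kullback–Leibler divergence from $P(\cdot|Q_i)$ is at most the chi-square divergence, which is $O(H^{2\alpha})$.

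By convexity, this bound persists when the past is reduced to $\tilde Z_1,\ldots,\tilde Z_{i-1}$ and the initial conditioning. The chain rule then bounds the divergence from $\prod_iP(\cdot|Q_i)$ by $CNH^{2\alpha}$. The $Q_i$ are the cubes of $N$ independent draws from $P$, independent of the pilot, so this product averages to $P^N$. Joint convexity gives the claim.

*Scheme B.* Condition on all covariates and indicators, the recipients and the orders of the lists. Given also the past, the response released to a recipient at $x$ has density
$$
q^*(y)=(1-\eta)q(y|x')+\eta\sum_ea_eq(y|x_e).
$$
All these covariates are within $3H$ of $x$. When $\beta>1$, (4) cancels the linear Taylor term. Hence
$$
|q^*(y)-q(y|x)|\le C\|q(y|\cdot)\|_\beta H^{\min(\beta,2)}. \tag{A.3}
$$
By C3 the chi-square divergence is $O(H^{2\min(\beta,2)})$. The recipients' covariates are a random sample from $f$, so the chain rule and convexity apply as before. □

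**PROOF OF THEOREM 1.** Combine Lemmas A.1 and A.2 with Pinsker's inequality and $H\le Cn^{-1/d}w^5$. □

For the lower bounds, we put a prior on the model and let $g$ depend on the unknown parameters. We arrange that the posterior mean of $g(z)$ is too large at every point $z$. No probability measure $\hat P$ can then be unbiased.

**A prior for the response.** Let $L=\lceil n^{5+2s}\rceil$. Identify $2L$ points of $\mathbb R^{d_y}$ with the pairs $y=(u,v)$, where $u\in\{1,\ldots,L\}$ and $v=\pm1$, and let $\Lambda$ be uniform on them. For an integer $J\ge1$, put
$$
\xi_u(x)=\cos(2\pi\chi_u^\tau x+\Phi_u),\qquad q(u,v|x)=1+bv\,\xi_u(x),\qquad b=c_2J^{-\beta}.
$$
The $\chi_u$ are uniform on $\{0,\ldots,J\}^d$, the $\Phi_u$ are uniform on $[0,2\pi)$, and all are independent. For small $c_2\le1/2$, condition C3 holds. Define
$$
g_1(x,y)=b/2-v\,\xi_u(x),
$$
with $g_1=b/2$ at all other values of $y$.

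**LEMMA A.3.** *Let the prior for $(f,p)$ be independent of the $\xi_u$. Then $E(Pg_1)=0$ and $E(Pg_1)^2\le1/L$. If the observed labels $U_i$ are distinct, then for every $z=(x,y)$,*
$$
E\{g_1(z)\mid\text{data}\}\ge cb\min\{1,J^2r(x)^2\},
$$
*where $r(x)$ is the distance from $x$ to the nearest covariate of a complete row.*

**PROOF.** We have $Pg_1=bL^{-1}\sum_u(1/2-\int\xi_u^2f)$. Given $f$, the terms are independent, centered and bounded by $1/2$. This proves the first two claims.

If $u$ is not observed, $\xi_u$ retains its prior, and the posterior mean of $g_1(z)$ is $b/2$. If $u=U_i$, the posterior of $\xi_u$ has density $1+bV_i\xi_u(X_i)$ with respect to its prior. Hence
$$
E\{\xi_u(x)\mid\text{data}\}=\tfrac12bV_i\,E\cos\{2\pi\chi_u^\tau(x-X_i)\}.
$$
Let $t\le1/2$ be the distance between $x$ and $X_i$. The last expectation is under the prior, and its modulus is at most
$$
\Big|\frac{\sin\{\pi(J+1)t\}}{(J+1)\sin(\pi t)}\Big|\le1-c\min(1,J^2t^2).
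$$
Since $t\ge r(x)$, the claim follows. □

**A prior for the design and the propensity.** We now reuse the symbols $Q$ and $h$. Fix small constants $\mu_0,\epsilon>0$. Divide the torus into $k=h^{-d}$ cubes $Q$ so that $\mu=2n/k\to\mu_0$. Take $J=1$ if $\beta\ge2$ and $J=1/h$ otherwise. The lower bound in Lemma A.3 is then at least $b'=c\epsilon^2h^{\min(\beta,2)}$ whenever $r(x)>\epsilon h$.

Let $\psi_Q$ be a rescaling of a fixed smooth bump with values in $[0,1]$. It is supported inside $Q$ and equals one at distance at least $\epsilon h$ from the boundary. Let $\omega_Q$ be independent uniform signs. Independently, let $t_Q$ be independent variables with density
$$
\phi(t)\propto\exp[-1/\{(t-1)(2-t)\}],\qquad1<t<2.
$$
For $x\in Q$, set
$$
f(x)=\frac{kt_Q}{\sum_{Q'}t_{Q'}},\qquad p(x)=\bar p\{1+a\omega_Q\psi_Q(x)\},\qquad\bar p=\frac{1+p_0}2,\qquad a=c_3h^\alpha .
$$
Conditions C1 and C2 hold if $c_3=c_3(\epsilon)$ is small.

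Let the data $\mathcal D$ be a Poisson process of rows whose covariates have intensity $2nt_Q$ on $Q$. Given their number, the rows in random order are a random sample from the observed-data distribution. We compute the release from the first $n$ of them, and arbitrarily if there are fewer. Let $\mathcal G$ be the event that there are at least $n$ rows and the observed labels are distinct. Then
$$
\Pr(\mathcal G^c)\le e^{-cn}+Cn^2/L=O(n^{-3-2s}). \tag{A.4}
$$
The likelihood factorizes, so all the $t_Q$, $\omega_Q$ and $\xi_u$ are independent given $\mathcal D$.

Put $A_0=2\bar p/(1-\bar p)$, $A=2A_0+2$ and $\rho=\min(a,b')\asymp n^{-s}$. Let $\mathcal B$ be the set of points within $2\epsilon h$ of the boundary of a cube. For $x\in Q$, define
$$
\begin{aligned}
\gamma_Q&=\mu t_Q-1-t_Q\phi'(t_Q)/\phi(t_Q),\\
g_2(x)&=\omega_Q/a+(A-1)(\gamma_Q-1)+A\,I(x\in\mathcal B),\\
g&=\rho\,(g_2+Ag_1/b').
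\end{aligned}
$$

**LEMMA A.4.** *If $\mu_0$ and $\epsilon$ are small enough, then:*

(i) *on $\mathcal G$, $E\{g(z)|\mathcal D\}\ge\rho$ for every $z$;*

(ii) *$E(Pg)\le\rho/2$ and $E(Pg)^2\le C(\rho^2+n^{-1})$;*

(iii) *$\sup_z|g(z)|\le C(1+\Xi)$, where $\Xi=\rho\max_Q|\gamma_Q|$ satisfies $E\Xi^j\le C_jn\rho^j$ for every $j\ge1$. In particular, $E\Xi^2\to0$.*

**PROOF.** (i) Suppose that $Q$ contains $j$ rows. The posterior density of $t_Q$ is proportional to $t^je^{-\mu t}\phi(t)$. Integrating the derivative of $t^{j+1}e^{-\mu t}\phi(t)$ gives
$$
E(\gamma_Q|\mathcal D)=j .
$$
Also
$$
E(\omega_Q|\mathcal D)=\tanh\Big[\sum_{X_i\in Q}\operatorname{artanh}\Big\{a\psi_Q(X_i)\frac{\delta_i-\bar p}{1-\bar p}\Big\}\Big]\ge-A_0aj .
$$
The left side equals $a$ if $j=1$, the row is complete and $\psi_Q(X_i)=1$. It follows that
$$
E\{g_2(x)|\mathcal D\}\ge(A_0+1)j+1-A+A\,I(x\in\mathcal B).
$$
This bound is always at least $1-A$. It is at least $1$ if $j\ge2$ or $x\in\mathcal B$.

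Suppose that $r(x)\le\epsilon h$, $x\notin\mathcal B$ and $j\le1$. Then $Q$ contains exactly one row, which is complete and has $\psi_Q(X_i)=1$. The posterior mean of $g_2(x)$ is therefore $1$.

Thus $E\{g_2(x)|\mathcal D\}\ge1$ whenever $r(x)\le\epsilon h$. By Lemma A.3, the posterior mean of $Ag_1/b'$ is always nonnegative, and is at least $A$ when $r(x)>\epsilon h$. This proves (i).

(ii) We have
$$
Pg_2=\frac1a\frac{\sum t_Q\omega_Q}{\sum t_Q}+(A-1)\frac{\sum t_Q(\gamma_Q-1)}{\sum t_Q}+A\,P(\mathcal B).
$$
The first ratio has mean zero and second moment at most $4/k$. Integration by parts gives $E\{t_Q(\gamma_Q-1)\}=\mu Et_Q^2$. So the second ratio is within $O(k^{-1/2})$, in $L^2$, of $\mu Et_Q^2/Et_Q\le2\mu$. Finally, $P(\mathcal B)\le8d\epsilon$.

Choose $\mu_0$ and $\epsilon$ with $A(2\mu_0+8d\epsilon)<1/2$. The claims follow from Lemma A.3, since $\rho/a\le1$ and $\rho/b'\le1$.

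(iii) The bound on $g$ follows from its definition. All moments of $\phi'(t_Q)/\phi(t_Q)$ are finite, and $\max_Q|\gamma_Q|^j\le\sum_Q|\gamma_Q|^j$. Taking $j>1/s$ with $j\ge2$ gives $E\Xi^2\to0$. □

**PROOF OF THEOREM 2.** (a) Given $\mathcal D$, the release is independent of the parameters. Since it is a probability measure, Lemma A.4(i) gives $E(\hat Pg|\mathcal D)\ge\rho$ on $\mathcal G$. By (A.4) and Lemma A.4(iii), the events $\mathcal G^c$ and $\{\Xi>1\}$ contribute $o(\rho)$. Hence
$$
E\{(\hat Pg-Pg)I(\Xi\le1)\}\ge\rho/2-o(\rho).
$$
Some parameter value with $\sup|g|\le2C$ therefore has bias at least $\rho/3$. Returning to a sample of fixed size $n$ changes the bias by $O(e^{-cn})$. Rescaling $g$ proves (a).

(b) First let $X$ be uniform and $p\equiv p_0$. Let $Y$ be independent of $X$ and Bernoulli with mean $1/2$ or $1/2+n^{-1/2}$. The Hellinger affinity of these two distributions is $1-u_n$, where $nu_n\to1/2$. The affinity of the two observed samples is $(1-p_0u_n)^n\to e^{-p_0/2}$, and that of two complete samples of size $N$ is $(1-u_n)^N$.

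Randomization cannot decrease affinity, and affinity is uniformly continuous in total variation. Thus $\Delta(n,N)\to0$ forces $\limsup N/n\le p_0$.

Now suppose that $\Delta(n,N)\to0$ but $N\ne o(n^{2s})$. Passing to a subsequence and discarding records, we may assume that $N\le n$ and $\sqrt N\rho\to c_4\in(0,\infty)$. Use the prior above, let $\hat P$ be the empirical measure of the release, and put $W=\sqrt N(\hat Pg-Pg)$.

Let $N_Q$ and $N_u$ count the released records in cube $Q$ and with label $u$. For fixed $K>1$, define
$$
\mathcal E=\Big\{\sum_QN_Q^2+\sum_uN_u^2\le KN\Big\},
$$
and let $[W]$ be $W$ truncated to $[-K^2,K^2]$. The constants below do not depend on $K$.

If the records were exactly a random sample from $P$, we would have $EW=0$, $EW^2\le C$ and, by Markov's inequality, $\Pr(\mathcal E^c)\le C/K$. The actual joint distribution of parameters and records differs from this by $o(1)$ in total variation. Hence $\Pr(\mathcal E^c)\le C/K+o(1)$ and
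$$
E([W]I_{\mathcal E})\le CK^{-1/2}+o(1). \tag{A.5}
$$

On the other hand, Lemma A.4(i) gives $W\ge W_1+W_2$ on $\mathcal G$, where
$$
W_1=\sqrt N(\rho-Pg),\qquad W_2=\sqrt N\{\hat Pg-E(\hat Pg|\mathcal D,\hat P)\}.
$$
By Lemma A.4(ii), $EW_1\ge\sqrt N\rho/2$ and $EW_1^2\le C$. Posterior independence gives
$$
E(W_2^2|\mathcal D,\hat P)\le\frac CN\Big(\sum_QN_Q^2+\sum_uN_u^2\Big)\{1+E(\Xi^2|\mathcal D)\}.
$$
So $E(W_2I_{\mathcal E})=0$ and $E(W_2^2I_{\mathcal E})\le CK$. Truncation is monotone and changes a number $x$ by at most $x^2/K^2$. Therefore
$$
E([W]I_{\mathcal E})\ge c_4/2-CK^{-1/2}-C/K-o(1).
$$
For large $K$ this contradicts (A.5). □

**PROOF OF COROLLARY 1.** The statements on $\Delta$ follow from Theorems 1 and 2. Theorem 2(a) gives $\mathcal M_n\ge cn^{-s}$. The two Bernoulli models above have affinity bounded away from zero, which gives $\mathcal M_n\ge cn^{-1/2}$.

For the upper bound, take $N=\lfloor p_0n/2\rfloor$ and let $D$ be the divergence bound in Lemma A.2. The Donsker–Varadhan inequality and Hoeffding's lemma give, for the idealized release and every $t>0$,
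$$
tE|\hat Pg-Pg|\le D+\log2+t^2/(2N).
$$
Take $t=\{N(1+D)\}^{1/2}$ and apply Lemma A.1. □

**PROOF OF THEOREM 3.** By Theorem 1, (7) holds in every run. It therefore suffices to find the joint limit of $S_\nu=N^{-1/2}\sum_i\varphi(\tilde Z_{\nu i})$, $\nu\le\kappa$.

By Theorem 1 and Chebyshev's inequality, a centered change of $\varphi$ that is small in $L^2(P)$ changes each $S_\nu$ little in probability as $n\to\infty$. Both $\Omega$ and $\Gamma$ are continuous under such changes. We may thus assume that $\varphi$ is bounded and is continuous in $x$ uniformly in $(x,y)$. By C3, $m(x)=E(\varphi|X=x)$ is then continuous.

Let $I_\nu$ index the recipients of run $\nu$. In each fine cube, take as many donors from the start of the list as there are recipients, and let $D_\nu$ index these donors. Write $e_l=\varphi(Z_l)-m(X_l)$. We claim that
$$
S_\nu=N^{-1/2}\sum_{i\in I_\nu}m(X_i)+N^{-1/2}\sum_{l\in D_\nu}e_l+o_p(1). \tag{A.6}
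$$
This concerns one run at a time, so we may use the idealized scheme and the conditioning of Lemma A.2.

In Scheme A, put $m_Q=E(\varphi|Q)$, and let $A_l$ indicate acceptance of donor $l$. For each examined donor, the variable
$$
A_l\{\varphi(Z_l)-m_Q\}-e_l
$$
has conditional mean $O(H^\alpha)$ by (A.2). Its conditional second moment is $o(1)$, since $\eta\to0$ and $m$ is continuous. The expected number of examined donors is at most $N/(1-\eta)$, and $\sqrt NH^\alpha\to0$. By orthogonality of martingale differences, the sum of these variables is $o_p(\sqrt N)$.

All donors in $D_\nu$ are examined. The $e_l$ of the other examined donors form a martingale sum with $O(\eta N)$ expected terms, which is also $o_p(\sqrt N)$. Finally, the variables $m(X_i)-m_{Q_i}$ of the recipients are independent and centered, with variance $o(1)$. This proves (A.6) for Scheme A.

In Scheme B, suppose that recipient $i$ takes donor $l$. Then $\varphi(\tilde Z_i)-m(X_i)-e_l$ has conditional mean $O(H^{\min(\beta,2)})$ by (A.3). Its conditional second moment is $o(1)$ by continuity and $\eta\to0$. The same martingale argument proves (A.6).

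The sets $I_\nu$ are independent of the data, and $|I_\nu\cap I_{\nu'}|/N\to\lambda$ in probability for $\nu\ne\nu'$. The first sums in (A.6) are therefore jointly asymptotically normal, with variances $\operatorname{Var}m(X)$ and cross-covariances $\lambda\operatorname{Var}m(X)$.

Given all covariates, indicators and index sets, the $e_l$ are independent, bounded and centered. The second sums in (A.6) have conditional covariances
$$
N^{-1}\sum_{l\in D_\nu\cap D_{\nu'}}\operatorname{Var}(\varphi|X_l). \tag{A.7}
$$
Given the covariates, indicators and recipients, the $D_\nu$ are simple random samples of donors, independent across runs and fine cubes. By Bernstein's inequality and continuity of $p$, the sampling fractions are $\lambda/p(x_Q)+o_p(1)$ uniformly in $Q$. The conditional variance of (A.7) is $O_p(w^2/n)$. Thus (A.7) converges in probability to $E\{\operatorname{Var}(\varphi|X)\}$ if $\nu=\nu'$, and otherwise to
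$$
\lambda^{-1}E\big[p(X)\{\lambda/p(X)\}^2\operatorname{Var}(\varphi|X)\big]=\lambda E\{p^{-1}(X)\operatorname{Var}(\varphi|X)\}.
$$

By the conditional Lindeberg theorem, the second sums are jointly asymptotically normal and asymptotically independent of the first. Hence the $S_\nu$ have limiting variances $\Omega$ and cross-covariances $\lambda\Gamma$. Multiplying by $(n/N)^{1/2}$ gives the stated joint limit.

For fixed $\kappa$, it follows that $\sqrt n(\bar\theta-\theta_0)$ and $nT$ converge jointly to
$$
G_0+\bar G\qquad\text{and}\qquad\Omega/\lambda-\kappa^{-1}\sum_\nu(G_\nu-\bar G)(G_\nu-\bar G)^\tau,
$$
where $\bar G=\kappa^{-1}\sum_{\nu=1}^\kappa G_\nu$. As $\kappa\to\infty$, these tend to $G_0$ and $\Gamma$. A diagonal argument gives the last assertion. □

**PROOF OF THEOREM 4.** Use only the prior for the response, with fixed sample size $n$ and $g=g_1/2$. The observed labels are distinct except with probability $O(n^{-3})$.

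Let $F$ be the fraction of rows that are incomplete and whose covariate is farther than $n^{-1/d}/4$ from all the others. A union bound gives $EF\ge(1-p_0)/2$, so $F\ge c$ with probability at least $c$. In (2) each observed covariate has mass $1/n$. When the labels are distinct, Lemma A.3 therefore gives
$$
E(\hat Pg\mid\text{data},\hat P)\ge cFb\min(1,J^2n^{-2/d}). \tag{A.8}
$$
For (a), take $J=1$ if $\beta\ge2$ and $J=\lceil n^{1/d}\rceil$ otherwise. Average (A.8) and use $E(Pg)=0$.

For (b), take $J=1$. Given the data and $\hat P$, the variable $\hat Pg$ is a constant plus a sum of independent terms indexed by $u$. Each term is a linear form in the bounded vector
$$
\{I(\chi_u=\chi)\cos\Phi_u,\ I(\chi_u=\chi)\sin\Phi_u\}_{\chi\in\{0,1\}^d}.
$$
The prior covariance matrix of this vector is a fixed positive multiple of the identity. The posterior density with respect to the prior is at least $1/2$, so the posterior covariance is bounded below. Each centered term thus has fourth moment at most $C$ times its squared variance. By independence, the conditional moments satisfy $E(\hat Pg)^4\le C\{E(\hat Pg)^2\}^2$.

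The Paley–Zygmund inequality and (A.8) now give $|\hat Pg|\ge cFn^{-2/d}$ with conditional probability at least $c$. Since $Pg=O_p(L^{-1/2})=o_p(n^{-2/d})$, averaging over the prior proves (b). □

**PROOF OF PROPOSITION 1.** Divide the rows into four groups of nearly equal size. Use the first as the pilot and the second as the reserve for (3). Use the complete rows of the third for probes of degree $\lceil\beta\rceil-1$. Take $N=\lfloor c_5n\rfloor$ rows from the fourth.

For each such row $i$, compute $\hat a_i$ at $x=X_i$ from new probes. From a new probe in the third group, with responses $y_j$ and Lagrange polynomials $\ell_j$, form $\hat m_i=\sum_j\ell_j(X_i)g(X_i,y_j)$. The formula
$$
\hat Pg=\frac1N\sum_{i=1}^N\{\delta_i\hat a_ig(Z_i)+(1-\delta_i\hat a_i)\hat m_i\}
$$
defines a signed measure that does not depend on $g$. For small $c_5$, the argument of Lemma A.1 shows that the reserves suffice and the pilot is good, except with probability $O(e^{-cw^2})$. If a reserve runs out, release any fixed probability measure.

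In the idealized scheme the summands are bounded. Put $m(x)=E(g|X=x)$. Given the past and $X_i$, the $i$th summand has mean
$$
m(X_i)+\{1-p(X_i)E\hat a_i\}\{E\hat m_i-m(X_i)\}.
$$
The two factors are $O(H^\alpha)$ by (A.1) and $O(H^\beta)$ by C3. Hence $\hat Pg-Pg$ is an average of bounded martingale differences plus $O(H^{\alpha+\beta})$, which gives the bound. □
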